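\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}}

\title{Andrews' growth conjecture outside a doubly exponentially sparse set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How often can a sequence that grows and oscillates be small? In 1986, Andrews conjectured that the coefficients of four $q$-series from Ramanujan's lost notebook tend to infinity in absolute value. This is known outside a set of density zero. We prove it, for all four series and with the true rate of growth, outside a set with only $O(\log\log X)$ elements up to $X$. Whether the exceptional set is finite remains open. The proof combines complete asymptotic expansions of the coefficients with the determinant method and a transcendence measure for $\pi$.
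\end{abstract}
\maketitle

\section{Introduction and statement of results}

The coefficients of the $q$-series of partition theory usually either stay bounded or tend to infinity in absolute value. Andrews \cite{An86} singled out five series from Ramanujan's lost notebook whose behavior is less regular. The first was explained by Andrews, Dyson, and Hickerson \cite{ADH} through the arithmetic of $\Q(\sqrt6)$: its coefficients are unbounded, but vanish infinitely often. With $(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k)$, the other four are
\begin{align*}
v_1(q)&:=\sum_{n\ge0}\frac{q^{n(n+1)/2}}{(-q^2;q^2)_n},&
v_2(q)&:=\sum_{n\ge1}\frac{q^{2n^2-n}}{(-q;q^2)_n},\\
v_3(q)&:=\sum_{n\ge0}\frac{(-1)^nq^{n(n+1)/2}}{(-q;q)_n^2},&
v_4(q)&:=\sum_{n\ge0}\frac{(-1)^nq^{2n^2}}{(-q;q^2)_{2n}}.
\end{align*}
Write $v_j(q)=\sum_{n\ge0}V_j(n)q^n$. The following is Conjecture 3 of \cite{An86}, which Andrews formulated for $j=1$ and extended to the other three series.

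\begin{conj}[Andrews]
For $1\le j\le4$, we have $|V_j(n)|\to\infty$ as $n\to\infty$.
\end{conj}

Folsom, Males, Rolen, and Storzer \cite{FMRS} proved that $|V_1(n)|\to\infty$ outside a set of density zero. Kalita, Kundu, Storzer, and Wang \cite{KKSW} did the same for $j=2,3,4$. To describe the obstacle, let $D:=\im\Li_2(e^{\pi i/3})=1.01494\ldots$, and set
\[
W_1:=\frac{iD}8,\qquad W_2:=-\frac{\pi^2}{24}+\frac{iD}2,\qquad W_3=W_4:=\frac{iD}2,\qquad \rho_j+i\omega_j:=2\sqrt{W_j},
\]
with $\rho_j,\omega_j>0$. The main term of $V_j(n)$ found in these papers is $n^{-1/2}e^{\rho_j\sqrt n}$ times a factor oscillating like $\cos(\omega_j\sqrt n\pm\frac\pi4)$. The cosine has $\asymp\sqrt X$ zeros up to $X$, and at each of them a coefficient could be small. Our main theorem shows that this almost never happens.

\begin{thm}\label{thm:main}
There exists $A>0$ such that, for $1\le j\le4$ and as $X\to\infty$,
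\[
\#\left\{1\le n\le X:\ |V_j(n)|\le n^{-A}e^{\rho_j\sqrt n}\right\}\ll\log\log X.
\]
In particular, $|V_j(n)|\to\infty$ outside a set with $O(\log\log X)$ elements up to $X$, and $V_j(n)=0$ for only $O(\log\log X)$ values $n\le X$.
\end{thm}

\begin{rmk}
Theorem \ref{thm:main} falls short of the conjecture as Andrews stated it. It shows that exceptional indices, if there are infinitely many, grow at least doubly exponentially. Our argument needs several exceptions of comparable logarithmic size to reach a contradiction, so it cannot exclude isolated ones.
\end{rmk}

Andrews also predicted that the prevailing sign patterns of these sequences break infinitely often. This was proved by El Bachraoui \cite{ElB} for $j=1$ and by Kalita \cite{Kal} for $j=2,3,4$. We can count the breaks almost exactly.

\begin{cor}\label{cor:signs}
The number of $n\le X$ for which $V_1(n)$, $V_1(n+1)$, $V_1(n+2)$ are all positive or all negative is
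\[
\frac{\sqrt{DX}}{\pi}+O(\log\log X).
\]
For $j\in\{2,3,4\}$, the number of $n\le X$ with $V_j(n)V_j(n+1)>0$ is $\frac{\omega_j}{\pi}\sqrt X+O(\log\log X)$.
\end{cor}

These results rest on an expansion of $V_j(n)$ to all orders. Let $\gamma_\pm:=\big(\frac{2\pm\sqrt3}{12}\big)^{1/4}$ and
\begin{align*}
a_1(n)&:=i^{-n}\gamma_++i^n\gamma_-,&\mu_1&:=-\frac{5\sqrt3\,i}{216}-(-1)^n\frac{\sqrt2\,i}3,\\
a_2(n)&:=(-1)^n12^{-1/4},&\mu_2&:=\frac16-\frac{17\sqrt3\,i}{216},\\
a_3(n)=-2a_4(n)&:=(-1)^{n+1}3^{-1/4},&\mu_3=\mu_4&:=-\frac{17\sqrt3\,i}{216}.
\end{align*}

\begin{thm}\label{thm:exp}
Fix $j$, and if $j=1$ also fix the parity of $n$. There exist $\lambda_1,\lambda_2,\ldots\in\C$ such that, for every $R\in\N$ and as $n\to\infty$,
\[
V_j(n)=\frac1{\sqrt n}\re\left(a_j(n)\exp\left(\frac{\pi i}4+2\sqrt{W_jn}+\sum_{r=1}^{R-1}\frac{\lambda_r}{n^{r/2}}\right)\right)+O\left(\frac{e^{\rho_j\sqrt n}}{n^{(R+1)/2}}\right).
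\]
Here $\lambda_1=\mu_j\sqrt{W_j}$, and $\lambda_2=-\frac12\mu_j+\nu_jW_j$ for an algebraic number $\nu_j$.
\end{thm}

\begin{rmk}
The leading terms are those of \cite[Theorem 1.3]{FMRS} and \cite[Theorem B]{KKSW}. There the error is printed as a factor $1+O(n^{-1/2})$ multiplying the cosine. Since $\im\lambda_1\ne0$, it has to be read as an error $O(n^{-1/2})$ added to the cosine: the sign changes are displaced by a non-zero constant. Section \ref{sec:num} illustrates this.
\end{rmk}

We prove Theorem \ref{thm:exp} by the Circle Method. On the major arcs we convert the series into contour integrals, following \cite{FMRS}, where $v_1$ is expanded along fixed rays. We choose the contours so that the estimates are uniform on the whole arc. On the minor arcs we bound the summands individually, as Bringmann, Man, Rolen, and Storzer \cite{BMRS} do for Nahm sums with positive coefficients.

By Theorem \ref{thm:exp}, a small coefficient yields an integer point very close to a curve given by a formal Laurent series. Canfield and Pomerance \cite{CP} used a reduction of this kind for Stirling numbers. We count such points with the determinant method of Bombieri and Pila \cite{BP}. The closest result we know is Wilkie's bound $O(\log\log X)$ for integer points lying exactly on a transcendental curve that is analytic at infinity \cite{Wil}. Our points are only near the curve, and we do not know that our series is convergent or transcendental. Instead we use that $\pi$ is a root of a quadratic equation built from two of its coefficients. By a theorem of Mahler, this keeps the series away from algebraic curves defined over $\Q$.

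Section \ref{sec:pre} collects standard tools. Section \ref{sec:summands} describes the summands near the dominant roots of unity, and Section \ref{sec:error} bounds the contributions that we discard. Theorem \ref{thm:exp} is proved in Section \ref{sec:asy}. Section \ref{sec:dio} contains the counting argument, which is applied in Section \ref{sec:proofs}. We close with a numerical check in Section \ref{sec:num}.

\section*{Notation}

\begin{itemize}
\item We write $z=\e(1+iy)$ with $\e>0$ and $y\in\R$. Statements about $z\to0$ are uniform for $|y|\le Y$, where $Y$ is any fixed constant.
\item Fractional powers are principal, and the logarithm of a $q$-product is the sum of the principal logarithms of its factors.
\item Once $j$ is fixed, $W:=W_j$, $M:=\rho_j^2/4$, and $y_0:=\omega_j/\rho_j$. For $j=1,2,3$ we have, respectively,
\[
M=0.0634\ldots,\ \ 0.1209\ldots,\ \ 0.2537\ldots\qquad\text{and}\qquad y_0=1,\ \ 2.09\ldots,\ \ 1.
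\]
\item We put $u_*:=\pi i/6$ and, for $a\in\{1,2\}$, $T_{a,n}(q):=q^{n(n+1)/2}/(-q^a;q^2)_n$.
\item The height of a polynomial is the largest absolute value of a coefficient. The height of an algebraic number is that of its minimal polynomial over $\Z$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

Let $\Li_s(w):=\sum_{k\ge1}w^k/k^s$, continued analytically, and let $B_r(x)$ be the Bernoulli polynomials. The Lobachevsky function
\[
\Lambda(s):=-\int_0^s\log|2\sin t|\,dt=\tfrac12\im\Li_2(e^{2is})
\]
has period $\pi$, increases on $[0,\frac\pi6]$, and has maximum $\Lambda(\frac\pi6)=\frac D2$. The next lemma is standard (compare \cite[Lemma 2.1]{GZ}), but we need it up to the unit circle.

\begin{lem}\label{lem:poch}
Fix $0<a\le1$ and $\delta>0$, and let $z\to0$.
\begin{enumerate}
\item Uniformly for $|w|\le1$, we have $z\log(we^{-az};e^{-z})_\infty=-\Li_2(w)+o(1)$.
\item Uniformly for $|w|\le1$ with $|1-w|\ge\delta$, we have the asymptotic expansion
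\[
\log(we^{-az};e^{-z})_\infty\sim-\sum_{r\ge0}\frac{B_r(1-a)}{r!}\Li_{2-r}(w)z^{r-1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The left-hand side of (1) equals $-\sum_{k\ge1}\frac{w^k}{k}\frac{ze^{-akz}}{1-e^{-kz}}$. Its $k$-th term is $O(k^{-2})$ and tends to $-w^k/k^2$ uniformly in $w$, which gives (1). For (2), apply the Euler--Maclaurin formula with step $|z|$ to $t\mapsto\log(1-we^{-tz/|z|})$. The argument of this logarithm is bounded away from zero for $t\ge0$. Hence the function and each of its derivatives decay exponentially, uniformly in $w$ and $y$.
\end{proof}

The transformation law of the eta function gives, for every $R$,
\begin{equation}\label{eq:eta}
(e^{-z};e^{-z})_\infty=\sqrt{\frac{2\pi}z}\exp\left(-\frac{\pi^2}{6z}+\frac z{24}\right)\left(1+O(\e^R)\right).
\end{equation}
Ramanujan's identity $v_3(q)=v_1(-q)-2v_4(q)+2$ \cite[(19.7.1)]{AB} shows that
\begin{equation}\label{eq:V4}
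V_4(n)=\tfrac12\left((-1)^nV_1(n)-V_3(n)\right)\qquad(n\ge1).
\end{equation}
Finally, we need a transcendence measure for $\pi$.

\begin{thm}[Mahler \cite{Mah}]\label{thm:mahler}
For every $d\in\N$ there exists $C(d)>0$ such that $|Q(\pi)|\ge H^{-C(d)}$ for all $H\ge2$ and all non-zero $Q\in\Z[t]$ of degree at most $d$ and height at most $H$.
\end{thm}

\section{The summands near the dominant roots of unity}\label{sec:summands}

\subsection{The setup}

For $\sigma\in\{\pm1\}$, define the following entire functions of $u$:
\[
\Psi_\sigma(u,z):=e^{-\frac{u^2}{8z}+\frac z8}\,\frac{(\sigma e^{-u-z};-e^{-2z})_\infty}{(e^{-2z};-e^{-2z})_\infty},\qquad
\Psi_0(u,z):=e^{-\frac{2u^2}z+u}\,\frac{(e^{-2u-z};e^{-2z})_\infty}{(e^{-z};e^{-2z})_\infty}.
\]
We have $v_1(q)=\sum_nT_{2,n}(q)$ and $v_3(q^2)=\sum_n(-1)^nT_{2,n}(q)^2$. Write each finite product as a quotient of infinite products, and split these two sums by the parity of $n$. This gives
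\begin{equation}\label{eq:split}
\begin{split}
v_1(\pm ie^{-z})&=\sum_{m\ge0}(\mp i)^m\Psi_{1}((4m+1)z,z)\pm i\sum_{m\ge0}(\pm i)^m\Psi_{-1}((4m+3)z,z),\\
v_2(-e^{-z})&=\sum_{m\ge1}(-1)^m\Psi_0(mz,z),\\
v_3(-e^{-z})&=\sum_{\sigma=\pm1}\sum_{m\ge0}(-1)^m\Psi_\sigma\left(\left(2m+1-\tfrac\sigma2\right)z,\tfrac z2\right)^2.
\end{split}
\end{equation}
The terms with $m=0$ are $O(\e^{-2})$. Apart from them, each sum has the form
\[
S(\kappa;z):=\sum_{m\ge1}e^{2\pi i\kappa m}\Psi((hm+h_0)z,z),\qquad\kappa\in\{\kappa_0,1-\kappa_0\},
\]
with data from one row of the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
j&\Psi(u,z)&h&h_0&\kappa_0&c&b&g(u)\\\hline
1&\Psi_\sigma(u,z)&4&2-\sigma&\frac14&\frac14&0&\tanh(u/2)^{\sigma/4}\\
2&\Psi_0(u,z)&1&0&\frac12&1&3&e^u/\sqrt2\\
3&\Psi_\sigma(u,z/2)^2&2&1-\frac\sigma2&\frac12&1&0&\tanh(u/2)^{\sigma/2}
\end{array}
\]
The last three columns describe the asymptotics of $\Psi$. For $\re u\ge0$, put
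\[
U(u):=\frac c2\left(\frac{\pi^2}6-\Li_2(e^{-2u})-(1+b)u^2\right).
\]

\begin{prp}\label{prp:psi}
For each row of the table, the following hold as $z\to0$.
\begin{enumerate}
\item Uniformly for $\re u\ge0$, we have $|\Psi(u,z)|\le\exp\left(\re(U(u)/z)+|u|+o(1/\e)\right)$.
\item Uniformly for $\re u\ge0$ and $|u-u_*|\le\frac14$, we have
\[
\Psi(u,z)\sim e^{U(u)/z}g(u)\bigg(1+\frac{\coth u}{24}\,z+\sum_{r\ge2}\psi_r(e^u)z^r\bigg),
\]
where the $\psi_r$ are rational functions over $\Q$ with no poles in this region.
\end{enumerate}
\end{prp}

\begin{proof}
We have $(we^{-z};-e^{-2z})_\infty=(we^{-z};e^{-4z})_\infty(-we^{-3z};e^{-4z})_\infty$. For $w$ away from $\pm1$, Lemma \ref{lem:poch}~(2) gives complete expansions beginning with
\begin{align*}
\log(we^{-z};-e^{-2z})_\infty&=-\frac{\Li_2(w^2)}{8z}+\frac14\log\frac{1-w}{1+w}+\frac{z}{12}\,\frac{w^2}{1-w^2}+\cdots,\\
\log(w^2e^{-z};e^{-2z})_\infty&=-\frac{\Li_2(w^2)}{2z}+\frac z{12}\,\frac{w^2}{1-w^2}+\cdots.
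\end{align*}
For the denominators, use $(p;-p)_\infty=(p;p)_\infty(p^4;p^4)_\infty/(p^2;p^2)_\infty^2$ and $(p;p^2)_\infty=(p;p)_\infty/(p^2;p^2)_\infty$. By \eqref{eq:eta}, to all orders,
\[
(e^{-2z};-e^{-2z})_\infty\sim e^{-\frac{\pi^2}{48z}+\frac z{12}},\qquad(e^{-z};e^{-2z})_\infty\sim\sqrt2\,e^{-\frac{\pi^2}{12z}-\frac z{24}}.
\]
Taking $w=\pm e^{-u}$ yields (2). Part (1) follows in the same way from Lemma \ref{lem:poch}~(1).
\end{proof}

\subsection{Passing to integrals}

Let $\Gamma_y$ be the path that runs straight from $0$ to $u_*$ and then follows the ray $u_*+t(1+i\max(y,0))$, $t\ge0$. Let $\Gamma(z)$ be the same path with its initial point moved to $(\frac h2+h_0)z$. Both lie in $\re u\ge0$. We regard $m=(u/z-h_0)/h$ as a complex variable and define
\[
I(\kappa;z):=\int_{\Gamma(z)}\frac{e^{2\pi i\kappa m}}{1-e^{2\pi im}}\,\Psi(u,z)\,\frac{du}{hz}.
\]
In the $m$-plane, the path leaves $\frac12$ into the upper half-plane at an angle bounded away from $0$ and $\pi$. Near $u_*$ and along the ray, we have $\im m\gg1/\e$. In particular, $(1-e^{2\pi im})^{-1}$ is bounded on the path.

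\begin{lem}\label{lem:res}
For small $\e$, we have $S(\kappa;z)=I(\kappa;z)+\overline{I(1-\kappa;\bar z)}$.
\end{lem}

\begin{proof}
The paths $\Gamma(z)$ and $\overline{\Gamma(\bar z)}$ enclose exactly the integers $m\ge1$. The function $e^{2\pi i\kappa m}/(e^{2\pi im}-1)$ is bounded away from the integers, since $0<\kappa<1$. Between the paths, $u$ is within $O(1)$ of the sector spanned by $1$ and $z$. In that sector $\re(u^2/z)\gg|u|^2$, so $\Psi$ has Gaussian decay. The claim follows from the residue theorem and $\overline{\Psi(u,z)}=\Psi(\bar u,\bar z)$.
\end{proof}

In every row of the table, $2\pi\kappa_0/h=c\pi(3+b)/6$. The exponent governing $I(\kappa_0;z)$ is therefore $\Phi(u)/z$, where $\Phi(u):=U(u)+c\pi i(3+b)u/6$. Differentiation gives
\begin{equation}\label{eq:Phi1}
\Phi'(u)=-c\big(\log(-2i\sinh u)+b(u-u_*)\big),
\end{equation}
with the branch of the logarithm that vanishes at $u_*$. Since $\Phi(0)=0$, we obtain for $0\le s\le\frac\pi6$
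\begin{equation}\label{eq:Phi2}
\Phi(is)=c\big(p(s)+i\Lambda(s)\big),\qquad p(s):=b\left(\frac{s^2}2-\frac{\pi s}6\right)\le0.
\end{equation}
Thus $u_*$ is a saddle point, and $\Phi(u_*)=W$.

\section{Error estimates}\label{sec:error}

We first show that only one point of the contours matters. Put $E_y(u):=\re\frac{\Phi(u)}{1+iy}$.

\begin{lem}\label{lem:max}
For $y\in\R$ and $u\in\Gamma_y$, we have $E_y(u)\le M$, with equality only if $y=y_0$ and $u=u_*$.
\end{lem}

\begin{proof}
At $u=u_*$ the claim follows from
\[
\re\frac W{1+iy}=M-\frac{M(y-y_0)^2}{1+y^2}.
\]

Consider next the ray. If $y>0$, then \eqref{eq:Phi1} and the inequality $|\sinh u|>|\sin(\im u)|$ for $\re u>0$ give
\[
\frac d{dt}E_y(u)=\re\Phi'(u)<-c\log\left|2\sin\left(\tfrac\pi6+yt\right)\right|.
\]
Hence $E_y(u)-E_y(u_*)<\frac cy\big(\Lambda(\frac\pi6+yt)-\Lambda(\frac\pi6)\big)\le0$ for $t>0$. If $y\le0$, then $-2i\sinh u=\cosh t-i\sqrt3\sinh t$ on the ray. Thus $\re\Phi'<0<\im\Phi'$ for $t>0$, and $\frac d{dt}E_y=(\re\Phi'+y\im\Phi')/(1+y^2)<0$.

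On the segment, \eqref{eq:Phi2} gives
\[
E_y(is)=c\,\frac{p(s)+y\Lambda(s)}{1+y^2},
\]
which is non-positive if $y\le0$. By convexity of $-\log(2\sin s)$, we have $\Lambda'(s)>\sqrt3(\frac\pi6-s)$ for $0<s<\frac\pi6$. So $p+y\Lambda$ is strictly increasing whenever $y>0$ and $\sqrt3y\ge b$. This leaves only the case $j=2$ and $0<y<\sqrt3$, where $c=1$ and $M>0.1209$.

In this case, if $s\le\frac1{12}$, then $E_y(is)\le\frac12\Lambda(\frac1{12})<0.12$. If $s\ge\frac1{12}$, then $p(s)<-0.12$, and by monotonicity $p(s)+\sqrt3\Lambda(s)\le-\frac{\pi^2}{24}+\frac{\sqrt3D}2<0.468$. With $\theta:=y/\sqrt3$, we get
\[
p(s)+y\Lambda(s)<0.468\,\theta-0.12(1-\theta)<0.1209(1+3\theta^2)<M(1+y^2).
\]
The middle inequality holds because $0.588^2<4\cdot0.3627\cdot0.2409$.
\end{proof}

The \emph{major arcs} of the circle $|q|=e^{-\e}$ consist of the points $\zeta e^{-z}$ with $|y|\le Y$, where $\zeta=\pm i$ if $j=1$ and $\zeta=-1$ if $j\in\{2,3\}$. The rest of the circle forms the \emph{minor arcs}.

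\begin{prp}\label{prp:minor}
There exist $Y\ge3$ and $\eta>0$ such that, for $j\in\{1,2,3\}$, we have $v_j(q)\ll e^{(M-\eta)/\e}$ on the minor arcs as $\e\to0$.
\end{prp}

\begin{proof}
Expanding the logarithm, we have
\begin{equation}\label{eq:logT}
\e\log|T_{a,n}(q)|=-\frac{\e^2n(n+1)}2+\re\sum_{k\ge1}\frac{\e\,(-q^a)^k(1-q^{2kn})}{k(1-q^{2k})}.
\end{equation}
The $k$-th term of the sum is at most $\e/(k\sinh k\e)\le k^{-2}$ in absolute value. Thus $|T_{a,n}(q)|\le e^{-\e n^2/4}$ for $n\ge3/\e$, and these $n$ are negligible.

We claim that, for $Y$ large, $\e$ small, and $n\le3/\e$, the quantity \eqref{eq:logT} is at most $0.06$ on the minor arcs of $v_1$ if $a=2$, and at most $0.1$ on those of $v_2$ if $a=1$. Since $2n^2-n\ge n(n+1)/2$, the claim bounds $v_1$, $v_2$, and $v_3$ by $O(\e^{-1})$ times $e^{0.06/\e}$, $e^{0.1/\e}$, and $e^{0.24/\e}$, respectively. For $v_3$, we apply it with $\e/2$ in place of $\e$. Each of these constants is smaller than the corresponding $M$, as required.

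Suppose that the claim fails. Then there is a sequence of counterexamples with $Y\to\infty$, $\e\to0$, and $n\e\to t\in[0,3]$. We may pass to the limit termwise in \eqref{eq:logT}. If $|1-q^{2k}|/\e\to\infty$ for every $k$, then the limit is $-t^2/2$, a contradiction. Otherwise, along a subsequence, $q=\zeta e^{-z}$ for a fixed root of unity $\zeta$, and $z/\e$ tends to a finite limit $1+iy$. As $Y\to\infty$, this $\zeta$ is not the center of a major arc.

Let $m$ be the order of $\zeta^2$, and put $\sigma:=(-\zeta^a)^m\in\{\pm1\}$ and $T:=2mt$. Only the terms with $m\mid k$ survive, and the limit of \eqref{eq:logT} is
\[
L=\frac1{m^2}\left(\frac J2-\frac{T^2}8\right),\qquad J:=\re\frac{\Li_2(\sigma)-\Li_2(\sigma e^{-(1+iy)T})}{1+iy}=-\int_0^T\log\left|1-\sigma e^{-(1+iy)s}\right|ds.
\]

First let $\sigma=1$. Then $J\le\pi^2/6$, so $L\le\pi^2/(12m^2)$. If $a=2$, then $m$ is even, and $m\ne2$ since $\zeta\ne\pm i$. Hence $L<0.052$. If $a=1$, then $-\zeta$ has odd order $m$, and $m\ne1$ since $\zeta\ne-1$. Hence $L<0.092$.

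Now let $\sigma=-1$. We may assume that $y\ge0$. With $w:=-e^{-(1+iy)T}$, we have
\[
(1+y^2)J=-\left(\frac{\pi^2}{12}+\re\Li_2(w)\right)-y\im\Li_2(w).
\]
The formula $\Li_2(w)=-\int_0^1\log(1-ws)\frac{ds}s$ shows that $\re\Li_2(w)\ge-\pi^2/12$, and that $\im\Li_2(w)$ has the sign of $\im w$. So $J\le0$ if $yT\le\pi$. If $yT>\pi$, then $J\le\frac{\pi^2}{6y}e^{-T}\le\frac\pi6Te^{-T}$. Since $Te^{-T}\le\frac T{1+T}\le\frac{4T+1}9$, in both cases
\[
m^2L\le\frac\pi{108}+\frac{\pi T}{27}-\frac{T^2}8\le\frac\pi{108}+2\left(\frac\pi{27}\right)^2<0.057.
\]
Every case contradicts the choice of the sequence.
\end{proof}

\section{Asymptotics for $V_j(n)$}\label{sec:asy}

From now on, $Y$ is as in Proposition \ref{prp:minor}. Put $B:=b-i\sqrt3$.

\begin{prp}\label{prp:I}
For every sufficiently small $\delta>0$, there exists $\eta>0$ such that the following hold for $|y|\le Y$ as $z\to0$.
\begin{enumerate}
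\item If $|y-y_0|\ge\delta$ or $\kappa>\kappa_0$, then $I(\kappa;z)\ll e^{(M-\eta)/\e}$.
\item If $|y-y_0|\le\delta$, then, for every $R\in\N$,
\[
I(\kappa_0;z)=\frac{e^{-2\pi i\kappa_0h_0/h}g(u_*)}{h}\sqrt{\frac{2\pi}{cB}}\,\frac{e^{W/z}}{\sqrt z}\left(\sum_{k=0}^{R-1}c_kz^k+O(\e^R)\right)+O\left(e^{(M-\eta)/\e}\right).
\]
The $c_k$ are algebraic, $c_0=1$, and, with $g$ and its derivatives evaluated at $u_*$,
\begin{equation}\label{eq:c1}
c_1=\frac1c\left(\frac{g''/g}{2B}-\frac{2g'/g+i\sqrt3}{B^2}+\frac{10}{3B^3}\right)-\frac{i\sqrt3}{24}.
\end{equation}
\end{enumerate}
\end{prp}

\begin{proof}
By Proposition \ref{prp:psi}~(1), the integrand of $I(\kappa;z)$ is
\[
\ll\exp\left(\frac{E_y(u)+o(1)}\e+|u|-2\pi(\kappa-\kappa_0)\im m\right).
\]
The path $\Gamma(z)$ is within $O(\e)$ of $\Gamma_y$, and $\Phi$ is continuous on $\re u\ge0$. Moreover, $-E_y(u)\gg|u|^2$ far out on the ray. By Lemma \ref{lem:max} and compactness, the pairs $(y,u)$ outside any fixed neighborhood of $(y_0,u_*)$ contribute $O(e^{(M-\eta)/\e})$ for some $\eta>0$. If $\kappa>\kappa_0$, then the same holds inside the neighborhood, where $\im m\gg1/\e$. This proves (1).

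For (2), it remains to integrate near $u_*$. There $(1-e^{2\pi im})^{-1}$ equals $1$ up to an exponentially small error, and Proposition \ref{prp:psi}~(2) applies. By \eqref{eq:Phi1},
\[
\Phi''(u_*)=-cB,\qquad\Phi'''(u_*)=-4c,\qquad\Phi^{(4)}(u_*)=-8\sqrt3\,ic.
\]
The line of steepest descent for $\Phi/z$ has direction $\vartheta=\frac12(\arg z-\arg B)$. Our path arrives at $u_*$ in the direction $\frac\pi2+O(\e)$ and leaves in the direction $\arg z$. At $y=y_0$, we have $\arg z=\frac\pi4$ and $\vartheta=\frac{3\pi}8$ if $b=0$. If $b=3$, then $\arg z\in(\frac\pi3,\frac\pi2)$ and $\vartheta\in(\frac\pi4,\frac\pi3)$. In either case both directions differ from $\vartheta$ by less than $\frac\pi4$. Hence, for small $\delta$, we have
\[
-\re\frac{\Phi(u)-W}z\gg\frac{|u-u_*|^2}\e
\]
on both legs near $u_*$.

The saddle-point method \cite[Chapter 4]{Olv} therefore applies, uniformly in $y$. Namely, we restrict to $|u-u_*|\le\e^{2/5}$, expand in Taylor series, extend the two legs to half-lines, and rotate them onto the line of steepest descent. The Gaussian moments give the stated expansion, and their contribution of order $z$ is \eqref{eq:c1}. Apart from $\Phi(u_*)$, all Taylor coefficients that occur are algebraic, because $e^{u_*}$ is.
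\end{proof}

\begin{prp}\label{prp:major}
Let $j\in\{1,2,3\}$, and let $\zeta e^{-z}$ lie on a major arc. If $\big||y|-y_0\big|\ge\delta$, then $v_j(\zeta e^{-z})\ll e^{(M-\eta)/\e}$. If $|y-y_0|\le\delta$, then, up to an error of that size,
\[
v_j(\zeta e^{-z})\sim A_\zeta\,e^{\pi i/4}\sqrt{\frac\pi z}\,e^{W/z}\bigg(1+\sum_{k\ge1}c_{\zeta,k}z^k\bigg)
\]
with algebraic $c_{\zeta,k}$. For $(j,\zeta)=(1,\pm i)$, $(2,-1)$, and $(3,-1)$, the pair $(A_\zeta,c_{\zeta,1})$ is, respectively,
\[
\left(\gamma_\pm,\ \pm\frac i3-\frac{77\sqrt3\,i}{216}\right),\qquad\left(12^{-1/4},\ \mu_2\right),\qquad\left(-3^{-1/4},\ \mu_3\right).
\]
\end{prp}

\begin{proof}
Everything except the values of the constants follows from \eqref{eq:split}, Lemma \ref{lem:res}, and Proposition \ref{prp:I}. Near $y=y_0$, only the integrals $I(\kappa_0;z)$ contribute. Let $\tau:=2-\sqrt3$, so that $\tanh(u_*/2)=i\tau$. If $g=\tanh(u/2)^t$ and $b=0$, then $g'/g=-2it$ and $g''/g=2\sqrt3t-4t^2$ at $u_*$, and \eqref{eq:c1} becomes
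\[
c_1=-\frac ic\left(\frac t3+\frac{18t^2+1}{9\sqrt3}\right)-\frac{i\sqrt3}{24}.
\]

For $j=1$, the term with $\sigma=\mp1$ contributes at $\zeta=\pm i$. Its amplitude, including the factor $i$ in \eqref{eq:split} if $\zeta=i$, is $12^{-1/4}\tau^{\sigma/4}=\gamma_\pm$. Taking $t=\sigma/4$ and $c=\frac14$ gives $c_{\zeta,1}$.

For $j=3$, both values of $\sigma$ contribute. The amplitudes are $12^{-1/4}\sigma\tau^{\sigma/2}$, and $c_1=-\frac{i\sigma}6-\frac{53\sqrt3\,i}{216}$. Adding the two expansions and using $\tau^{-1/2}-\tau^{1/2}=\sqrt2$ and $\tau^{-1/2}+\tau^{1/2}=\sqrt6$ gives the claim.

For $j=2$, substitute $g'/g=g''/g=1$ and $B=2\sqrt3e^{-\pi i/6}$ into Proposition \ref{prp:I}.
\end{proof}

For $j=1$, these constants agree with \cite[Theorem 1.2]{FMRS}.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
By \eqref{eq:V4} and $\rho_1<\rho_3$, it suffices to treat $j\le3$. We apply Cauchy's formula on $|q|=e^{-\e}$ with $\e=\sqrt{M/n}$, so that $M/\e+n\e=\rho_j\sqrt n$. By Propositions \ref{prp:minor} and \ref{prp:major}, everything outside the arcs $|y\mp y_0|\le\delta$ contributes $O(e^{\rho'\sqrt n})$ for some $\rho'<\rho_j$. As $v_j$ has real coefficients, the remaining arcs come in conjugate pairs. Thus
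\[
V_j(n)=2\re\bigg(\sum_\zeta\frac{\zeta^{-n}}{2\pi i}\int_{|y-y_0|\le\delta}v_j(\zeta e^{-z})e^{nz}\,dz\bigg)+O\left(e^{\rho'\sqrt n}\right).
\]
Proposition \ref{prp:major} gives
\[
\sum_\zeta\zeta^{-n}A_\zeta\bigg(1+\sum_{k\ge1}c_{\zeta,k}z^k\bigg)=a_j(n)\left(1+\mu_jz+\mu_j'z^2+\cdots\right).
\]
The coefficients of the last series are algebraic and depend at most on the parity of $n$. To identify $\mu_1$, we used $(\gamma_+-\gamma_-)/(\gamma_++\gamma_-)=\sqrt3-\sqrt2$.

The path of integration passes through the saddle point $z_0=\sqrt{W/n}$ of $W/z+nz$, where the real part has a non-degenerate maximum along the path. The substitution $z=z_0t$ turns $z^{k-1/2}e^{W/z+nz}$ into the integrand of Schl\"afli's formula for the Bessel function $I_{-k-1/2}(2\sqrt{Wn})$. The saddle-point method therefore reproduces the terminating Hankel expansion of that function: for all $k\ge0$ and $R\in\N$,
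\[
\frac1{2\pi i}\int_{|y-y_0|\le\delta}z^{k-\frac12}e^{\frac Wz+nz}\,dz=\frac{e^{2\sqrt{Wn}}}{2\sqrt{\pi n}}\left(\frac Wn\right)^{\frac k2}\left(\sum_{l=0}^k\frac{(k+l)!}{l!\,(k-l)!}\left(\frac{-1}{4\sqrt{Wn}}\right)^l+O(n^{-R})\right).
\]
Inserting this, we obtain a complete asymptotic expansion
\[
V_j(n)\sim\frac1{\sqrt n}\re\left(a_j(n)e^{\frac{\pi i}4+2\sqrt{Wn}}\left(1+\frac{\mu_j\sqrt W}{\sqrt n}+\frac{\mu_j'W-\frac12\mu_j}n+\cdots\right)\right),
\]
in which truncation before $n^{-R/2}$ causes an error $O(n^{-(R+1)/2}e^{\rho_j\sqrt n})$. Taking the formal logarithm of the last series proves the theorem, with $\nu_j=\mu_j'-\frac12\mu_j^2$.
\end{proof}

\section{Integer points near a formal curve}\label{sec:dio}

Let $F=\sum_{l\le2}f_lx^l$ be a formal Laurent series in $x^{-1}$ with real coefficients, and put $F_A:=\sum_{l=-A}^2f_lx^l$. The degree of a series is its largest exponent. Throughout this section we assume that there exists $C_0>0$ with
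\begin{equation}\label{eq:dio}
|f_2-\xi|+|f_{-1}-\xi'|\ge H^{-C_0}
\end{equation}
for all $H\ge2$ and all algebraic $\xi,\xi'\in\C$ of degree at most $2$ and height at most $H$.

\begin{prp}\label{prp:count}
For every sufficiently large $A\in\N$, as $X\to\infty$,
\[
\#\left\{(x,n)\in\Z^2:\ 1\le x\le X,\ |n-F_A(x)|\le x^{-A}\right\}\ll\log\log X.
\]
\end{prp}

Let $\mathcal P$ be the real vector space spanned by the twelve monomials $x^kn^l$ with $k+2l\le5$. For $P\in\mathcal P$, the series $P[F]:=P(x,F)$ has degree at most $5$.

\begin{lem}\label{lem:zero}
There exists $C_1>0$ with the following property. If $P\in\mathcal P$ is non-zero, with integer coefficients and height at most $H$, where $H\ge2$, then $P[F]$ has a coefficient of degree at least $-2$ whose absolute value is at least $H^{-C_1}$.
\end{lem}

\begin{proof}
Factor $P=a(x)\prod_{i=1}^d(n-h_i)$, where $d\le2$, $0\ne a\in\Z[x]$, and the $h_i$ are Laurent series in $x^{-1/2}$ of degree at most $5$. By the quadratic formula and the binomial series, the coefficients of $h_i$ of degree at least $-12$ are algebraic numbers of degree at most $2$ and height $H^{O(1)}$. Let $G_i$ be the part of $F-h_i$ of degree at least $-12$. For a suitable constant $C\ge1$, all coefficients of $G_i$ have absolute value at most $H^C$. By \eqref{eq:dio}, after enlarging $C$, its coefficient of degree $2$ or $-1$ has absolute value at least $H^{-C}$. The product $G:=aG_1\cdots G_d$ agrees with $P[F]$ in all degrees at least $-2$.

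For $N\ge1$, put $\|\sum g_lx^l\|_N:=\max_l|g_l|N^l$. For Laurent polynomials in $x^{1/2}$ with exponents in a fixed range, we have $\|G'G''\|_N\gg\|G'\|_N\|G''\|_N$, uniformly in $N$. Indeed, rescaling $x$ reduces this to $N=1$, where it holds by compactness. Consequently
\[
\|G\|_N\gg H^{-2C}N^{-2}.
\]
The terms of $G$ of degree below $-2$ contribute $O(H^{3C}N^{-5/2})$ to this norm. Take $N$ to be a sufficiently large fixed power of $H$. Then the norm is attained in a degree between $-2$ and $5$, and the corresponding coefficient is $\gg H^{-2C}N^{-7}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:count}]
By Gaussian elimination, there are a basis $P_1,\dots,P_{12}$ of $\mathcal P$ and an index $m$ such that $P_1[F],\dots,P_m[F]$ have leading coefficient $1$ and degrees $d_1>\dots>d_m$, while $P_i[F]=0$ for $i>m$. Note that $d_i\le6-i$. Fix an integer
\begin{equation}\label{eq:A}
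A>78+74C_1+\tfrac43(11-d_m).
\end{equation}
Implied constants may now depend on $A$. Let $g_i$ be the part of $P_i[F]$ of degree at least $4-A$. If $x\ge1$ and $|n-F_A(x)|\le x^{-A}$, then
\begin{equation}\label{eq:Pi}
P_i(x,n)=g_i(x)+O(x^{3-A})\ll x^{6-i}\qquad(1\le i\le12).
\end{equation}
It suffices to show that, for large $K$, only $O(1)$ of the points to be counted have $K\le x\le K^{4/3}$.

We first place these points on an algebraic curve. For any twelve of them, \eqref{eq:Pi} gives
\[
\det\big(P_i(x_k,n_k)\big)_{1\le i,k\le12}\ll K^{\frac43(5+4+3+2+1)-(1+2+\cdots+6)}=K^{-1}.
\]
The determinant formed with the twelve monomials is a fixed multiple of this one. It is an integer, so it vanishes for large $K$. Hence the matrix of values of the monomials at all our points has rank at most $11$. Its entries are $O(K^{20/3})$. By Cramer's rule, there is a non-zero $P\in\mathcal P$, with integer coefficients and height at most $K^{74}$, which vanishes at all these points.

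Write $P=\sum_ip_iP_i$. Then $p_i\ll K^{74}$, and Lemma \ref{lem:zero} implies that
\begin{equation}\label{eq:plower}
\max_{i\le m}|p_i|\gg K^{-74C_1}.
\end{equation}
Let $G:=\sum_{i\le m}p_ig_i$. By \eqref{eq:Pi}, the abscissas of our points lie in
\[
\mathcal E:=\left\{x\in[K,K^{4/3}]:\ |G(x)|\le K^{78-A}\right\}.
\]
Since $G$ is a Laurent polynomial with exponents in $[4-A,5]$, the set $\mathcal E$ is a union of $O(1)$ intervals. Each $x$ determines $n$, so it remains to show that $\mathcal E$ does not contain $m$ consecutive integers.

Suppose that $x,\dots,x+m-1\in\mathcal E$, and let $\Delta$ be the forward difference operator. For $0\le k<m$, we have $\Delta^kG(x)\ll K^{78-A}$, and also
\[
x^k\Delta^kG(x)=\sum_{i=1}^m\left(d_i(d_i-1)\cdots(d_i-k+1)+O(x^{-1})\right)p_ix^{d_i}.
\]
The matrix of falling factorials is invertible, because its determinant is the Vandermonde determinant of the distinct numbers $d_i$. Therefore $p_ix^{d_i}\ll x^{11}K^{78-A}$, and so
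\[
p_i\ll K^{78-A+\frac43(11-d_m)}\qquad(i\le m).
\]
In view of \eqref{eq:A}, this contradicts \eqref{eq:plower} for large $K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:signs}}\label{sec:proofs}

Fix $j$, and the parity of $n$ if $j=1$. Put $\theta_r:=\im\lambda_r$. Formally solving the equation
\begin{equation}\label{eq:phase}
\omega_j\sqrt n+\sum_{r\ge1}\frac{\theta_r}{n^{r/2}}=\frac{\pi x}4
\end{equation}
for $n$ gives a series
\begin{equation}\label{eq:F}
F=\frac{\pi^2}{16\omega_j^2}\,x^2-\frac{2\theta_1}{\omega_j}-\frac{8\theta_2}{\pi}\,x^{-1}+\cdots\in\R((x^{-1})).
\end{equation}

\begin{lem}\label{lem:dio}
The series \eqref{eq:F} satisfies \eqref{eq:dio}.
\end{lem}

\begin{proof}
Write $\re W_j=-\beta\pi^2$, where $\beta\in\{0,\frac1{24}\}$. From $\rho_j^2-\omega_j^2=4\re W_j$ and $\omega_j^2=\pi^2/(16f_2)$, we get
\[
\im W_j=\frac{\rho_j\omega_j}2=\pi^2\,\frac{\sqrt{1-64\beta f_2}}{32f_2}.
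\]
By Theorem \ref{thm:exp}, it follows that $\theta_2=-\frac12\im\mu_j+\pi^2\ell(f_2)$, where
\[
\ell(t):=-\beta\im\nu_j+\frac{\sqrt{1-64\beta t}}{32t}\,\re\nu_j.
\]
This function is holomorphic near $t=f_2$, and the constants in it are algebraic. As $f_{-1}=-8\theta_2/\pi$, we arrive at
\begin{equation}\label{eq:pi}
8\ell(f_2)\pi^2+f_{-1}\pi-4\im\mu_j=0.
\end{equation}

Let $\xi,\xi'$ be as in \eqref{eq:dio}. We may assume that $\xi$ lies in a small fixed disc around $f_2$. Consider
\[
Q(t):=8\ell(\xi)t^2+\xi't-4\im\mu_j.
\]
This polynomial is non-zero, because $\im\mu_j\ne0$ in every case. By \eqref{eq:pi}, we have $Q(\pi)\ll|f_2-\xi|+|f_{-1}-\xi'|$. The coefficients of $Q$ are algebraic, of bounded degree and of height $H^{O(1)}$. Multiplying $Q$ by its conjugates and clearing denominators yields a non-zero integer polynomial of bounded degree and height $H^{O(1)}$. Its value at $\pi$ is at most $H^{O(1)}|Q(\pi)|$ in absolute value. Theorem \ref{thm:mahler} thus gives $|Q(\pi)|\ge H^{-O(1)}$.
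\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:dio}, there is an $A_0\in\N$ for which Proposition \ref{prp:count} holds for each of the finitely many series \eqref{eq:F}. Put $A:=A_0+2$ and $R:=2A$.

Suppose that $n$ is large and that $|V_j(n)|\le n^{-A}e^{\rho_j\sqrt n}$. The number $a_j(n)$ is real or purely imaginary, and $|a_j(n)|\gg1$. Hence Theorem \ref{thm:exp} shows that
\[
\omega_j\sqrt n+\sum_{r=1}^{R-1}\frac{\theta_r}{n^{r/2}}=\frac{\pi x}4+O\left(n^{-\frac{R-1}2}\right)
\]
for an odd integer $x\asymp\sqrt n$. The derivative of the left-hand side with respect to $\sqrt n$ tends to $\omega_j$. Comparing with the truncated formal solution of \eqref{eq:phase}, we obtain $n=F_R(x)+O(x^{2-R})$ by the mean value theorem. In particular, $|n-F_{A_0}(x)|\le x^{-A_0}$ for large $n$. By Proposition \ref{prp:count}, there are $O(\log\log X)$ such pairs $(x,n)$ with $n\le X$.
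\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:signs}]
Put $\varphi(t):=\frac\pi4+\omega_j\sqrt t+\theta_1/\sqrt t$. First let $j\ge2$. By Theorem \ref{thm:exp} with $R=2$, the number $(-1)^nV_j(n)$ equals $\cos\varphi(n)+O(1/n)$ times a non-zero factor of fixed sign. The error can affect the sign only if $n$ is within $O(n^{-1/2})$ of a zero of $\cos\varphi$, which concerns at most one integer per zero. So at each large zero, the sequence $(-1)^nV_j(n)$ has either one vanishing term or exactly one pair of consecutive terms of opposite sign. It has no other sign changes for large $n$. There are $\frac{\omega_j}\pi\sqrt X+O(1)$ zeros up to $X$, and by Theorem \ref{thm:main} only $O(\log\log X)$ of them give a vanishing term.

Now let $j=1$. Up to a positive factor, $(-1)^{\lfloor n/2\rfloor}V_1(n)$ equals $\cos\varphi(n)+O(1/n)$ for even $n$, and $\sin\varphi(n)+O(1/n)$ for odd $n$, where $\theta_1$ depends on the parity. Applying the argument above to each parity, we see that $V_1(n)V_1(n+2)>0$ for $\frac{2\omega_1}\pi\sqrt X+O(\log\log X)$ values $n\le X$. Here $2\omega_1=\sqrt D$. Just before a zero of the cosine, the cosine and the sine have the same sign. Just before a zero of the sine, their signs are opposite. Taking the factor $(-1)^{\lfloor n/2\rfloor}$ into account, we conclude that $V_1(n+1)$ has the sign of $V_1(n)$ for all large such $n$.
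\end{proof}

\section{Numerical examples}\label{sec:num}

The following comparison is not used in the proofs. For $j\ge2$, the sequence $(-1)^nV_j(n)$ changes sign near $F(4k+1)$ for large integers $k$. The table shows the first term of \eqref{eq:F}, the sum of its first two terms, and the zero of the linear interpolation of $(-1)^nV_j(n)$. The coefficients are taken from \cite{Kal}. The displacement predicted by Theorem \ref{thm:exp} is already visible in this range.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{cc|rrr|ccc}
j&x&n&V_j(n)&V_j(n+1)&\text{one term}&\text{two terms}&\text{interpolated}\\\hline
2&17&83&-2&-1&83.74&83.64&83.67\\
2&21&127&6&3&127.78&127.68&127.67\\
4&13&102&-42&-8&102.71&102.85&102.84\\
4&17&175&-524&-153&175.65&175.78&175.77
\end{array}
\]

\end{document}
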